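\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qtr}{\mathbb{Q}^{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notconv}[thm]{Notations and Conventions}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\begin{document}

\title{Imaginaries in arbitrary pseudo real closed fields}
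\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every formally real $PRC$ field, bounded or not, eliminates imaginaries once sorts for the imaginaries of its absolute Galois group are added. No constants are needed. We deduce an exact criterion for elimination in the field sort, and a list of the imaginaries of the field of totally real numbers.
\end{abstract}

\section{Introduction}

Following Prestel \cite{Pre}, a field is \emph{pseudo real closed} ($PRC$) when it is existentially closed in all those regular extensions to which each of its orders extends. The $PRC$ fields without orders are the \emph{pseudo algebraically closed} ($PAC$) fields of Ax \cite{Ax}. A field is \emph{bounded} when its extensions of any given finite degree are finite in number. A bounded field has finitely many orders, but a $PRC$ field may have infinitely many. The field $\Qtr$ of totally real algebraic numbers is an example.

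Hrushovski \cite{Hru} proved that perfect bounded $PAC$ fields eliminate imaginaries after naming constants. Montenegro \cite{Mon} proved the same for bounded $PRC$ fields, with constants for an elementary submodel. Montenegro and Rideau-Kikuchi \cite{MR} repaired a small gap in that proof and treated bounded pseudo $p$-adically closed fields, and Gonz\'alez Leandro \cite{Gon} recently treated bounded $PAC$ fields with finitely many valuations. All these results assume boundedness.

For unbounded $PAC$ fields, the description is due to Chatzidakis \cite[Theorem 4.2]{Cha19}. In characteristic zero, an imaginary is interdefinable with a finite set of pairs, each made of a tuple from the field and an imaginary of the complete system of the absolute Galois group. She also shows that this description is best possible.

Our main result (Theorem \ref{main}) describes the imaginaries of all the remaining $PRC$ fields. \emph{If $M$ is a formally real $PRC$ field, then every imaginary of $M$ is interdefinable, over the empty set, with a single pair $(c,\eta)$, where $c$ is a tuple from $M$ and $\eta$ is an imaginary of the complete system of $G(M)$ which is invariant under conjugation by $G(M(\sqrt{-1}))$.} This removes both the boundedness and the constants from the theorem of \cite{Mon}, and it allows any space of orders. In contrast with the $PAC$ case, finite sets of pairs are not needed.

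We give two consequences. Corollary \ref{criterion} says exactly over which relatively algebraically closed subfields a formally real $PRC$ field eliminates imaginaries in the field sort. The theorem of \cite{Mon} is a special case. Theorem \ref{Qtr} shows that every imaginary of $\Qtr$ is coded by field elements together with clopen partitions of the space of real closures.

The arguments of \cite{Mon} and \cite{MR} choose an interval or an invariant type for each order separately. With infinitely many orders such choices have to vary continuously, and we proceed differently. We reduce to a definable function of one variable, using an argument from \cite{Hru}, and show by amalgamation that this function is locally constant for all the orders at once. The new step is to deduce that it is constant. A fibre of the function is governed by a finite cover of the line, and we move a point past the real branch points of this cover, simultaneously in all the real closures, without leaving the fibre.

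Section \ref{prelim} contains the preliminaries and the definition of the Galois sorts. In Section \ref{Gfields} we study $M^{alg}$ as a field with an action of $G(M)$, and we describe the definable subsets of the line. Section \ref{EI} contains the main theorem and the criterion, and Section \ref{totreal} treats $\Qtr$.

\section{Pseudo real closed fields}\label{prelim}

\begin{notconv}
Fields have characteristic zero. We write $G(K)$ for the absolute Galois group of $K$, and $N^\sigma$ or $N^G$ for a fixed field. \emph{Independent} means algebraically independent, and $\dcl$ includes imaginaries. An \emph{order formula} is a formula in the language of ordered rings. An element $u$ of an ordered field is \emph{infinitesimal over} a subfield $k$ if $|u|<|v|$ for all $v\in k^\times$. It is then infinitesimal over the relative algebraic closure of $k$.
\end{notconv}

\begin{fact}\label{prestel}\cite[Theorems 3.1 and 4.1]{Pre}
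The class of $PRC$ fields is elementary and is closed under algebraic extensions.
\end{fact}

The next two facts are classical. They are the Hermite--Sylvester theorem and Galois descent.

\begin{fact}\label{hermite}
Let $L/k$ be finite and let $R\supseteq k$ be real closed. The number of $k$-embeddings $L\to R$ is the signature over $R$ of the form $\mathrm{Tr}_{L/k}(uv)$.
\end{fact}

\begin{fact}\label{descent}
Let $G(k)$ act on a field $N\supseteq k^{alg}$ with open stabilizers, extending its action on $k^{alg}$. Then $N=k^{alg}\otimes_k N^{G(k)}$. In particular $N^{G(k)}/k$ is regular.
\end{fact}

\subsection{The Galois sorts}

\begin{para}\textbf{Notation:}
Let $K$ be a formally real $PRC$ field and let $i\in K^{alg}$ be a square root of $-1$. Let $\widetilde K$ be the structure whose $n$-th sort consists of the elements of $K^{alg}$ of degree at most $n$ over $K$. It carries the relations induced by equality, addition and multiplication, and a constant for $i$. Every elementary extension of $\widetilde K$ has the form $\Mt$ with $M\succeq K$.

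We fix such an $\Mt$ which is saturated, of regular cardinality $\kappa>|K|$. As usual, assuming that it exists is harmless \cite{HK}. \emph{Small} means of cardinality less than $\kappa$. Put
\[\Omega=M^{alg},\qquad G=G(M),\qquad G^+=G(M(i)),\]
and let $X$ be the set of involutions of $G$. It is not empty. For $\ep\in X$ the field $\Omega^\ep$ is real closed and $\ep(i)=-i$. Every order on $M$ is induced by some $\Omega^\ep$.

The restriction map $\Aut(\Mt)\to\Aut(M)$ is onto, with kernel $G^+$. By saturation, a subset of $M^n$ which is $\emptyset$-definable in $\Mt$ is therefore $\emptyset$-definable in the field $M$.
\end{para}

\begin{para}\textbf{The complete system} \cite{CDM}, \cite[Section 1]{Cha19}\textbf{:}
The complete system $S=S(G)$ is the disjoint union of the groups $\Gal(L/M)$, for $L/M$ finite Galois. Its $n$-th sort consists of the groups of order at most $n$. It has relations for the group laws, for the inclusions between the fields $L$, and for the restriction maps. The automorphisms of $S$ correspond exactly to the continuous automorphisms of $G$. By $S^{eq}$ we mean the imaginaries of this pure structure.

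The structure $S$ is interpretable in $\Mt$ without parameters: represent $\sigma\in\Gal(L/M)$ by $(\alpha,\sigma\alpha)$, where $L=M(\alpha)$. An automorphism $\gamma$ of $\Mt$ acts on $S$ through the automorphism $\sigma\mapsto\gamma\sigma\gamma^{-1}$ of $G$.
\end{para}

\begin{defn}
A \emph{Galois imaginary} is an element of $S^{eq}$ which is fixed under conjugation by $G^+$. The Galois imaginaries in a given sort of $S^{eq}$ form a \emph{Galois sort}.
\end{defn}

\begin{rem}
The Galois sorts are interpretable in the field $M$ without parameters. Indeed, a sort of $S^{eq}$ is the image of a $\emptyset$-definable function $h$ on tuples from $\Omega$ of bounded degree. The element $h(\alpha)$ is fixed by $G^+$ if and only if $h$ is constant on the finite set of conjugates of $\alpha$ over $M(i)$. This condition is definable, and that finite set is uniformly coded by a tuple from $M(i)=M\oplus Mi$. So a Galois sort is the quotient of a $\emptyset$-definable subset of some $M^n$ by a $\emptyset$-definable equivalence relation.
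\end{rem}

\section{Fields with an action of $G$}\label{Gfields}

\begin{defn}
A \emph{$G$-field} is a field on which $G$ acts by automorphisms, with open stabilizers. A \emph{$G$-embedding} is an embedding which commutes with the action.

A subfield of $\Omega$ is \emph{closed} if it is small, algebraically closed and stable under $G$. Equivalently, it is the algebraic closure of a small subfield of $M$.

Let $\Gamma$ be the group of automorphisms of $\Mt$ which commute with $G$, that is, which fix $S$ pointwise. For $A$ closed, let $\Gamma_A$ be the subgroup fixing $A$ pointwise. Each element of $\Gamma$ restricts to an automorphism of each ordered field $\Omega^\ep$.
\end{defn}

Lemma \ref{embed} and Proposition \ref{homog}(1) are forms of the embedding lemma of Jarden and Kiehne \cite{JK} and of its known versions for $PRC$ fields \cite{CDM,Jar}. We need to impose conditions at all the orders at once, so we give the proofs.

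\begin{lem}\label{embed}
Let $N\supseteq\Omega$ be a $G$-field, $F\subseteq N$ a small $G$-stable subfield, $t\in F^G$, and $\Sigma(u)$ a small set of order formulas over $M$. Suppose that for each $\ep\in X$ there is an $\Omega^\ep$-embedding of $N^\ep$ into a real closed field, in which the image of $t$ satisfies $\Sigma$. Then there is a $G$-embedding $\phi:F\to\Omega$, equal to the identity on $F\cap\Omega$, such that $\Omega^\ep\models\Sigma(\phi(t))$ for all $\ep\in X$.
\end{lem}

\begin{proof}
Put $N_0=N^G$. By Fact \ref{descent} we can choose a small relatively algebraically closed subfield $M_0$ of $M$, containing the parameters of $\Sigma$, and a small field $F_0$ with $M_0(t)\subseteq F_0\subseteq N_0$, such that
\[F\subseteq M_0^{alg}F_0\quad\text{and}\quad F\cap\Omega\subseteq M_0^{alg}.\]
We may assume that each $\psi\in\Sigma$ is quantifier-free. There are then finitely many tuples $g=(g_1,\dots,g_r)$ from $M_0(t)^\times$, with $r\geq1$, such that $\psi(t)$ fails for an order on $M_0(t)$ exactly when one of these tuples has only positive entries. To each such $g$, for each $\psi$, attach the quadric
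\[V_g:\quad 1+v_0^2+g_1v_1^2+\dots+g_rv_r^2=0.\]
It is smooth and absolutely irreducible. It has a point in a real closed field if and only if some $g_j$ is negative there.

Let $N_1$ be the free compositum over $N_0$ of the function fields of all the $V_g$. It is regular over $N_0$, hence over $M$. By hypothesis, every order on $M$ extends to an order on $N_0$ for which $\Sigma(t)$ holds. Every $V_g$ has a smooth point in the corresponding real closure, so this order extends to $N_1$. Hence $M$ is existentially closed in $N_1$.

By saturation, the small field generated by $F_0$ and the generic points of the $V_g$ embeds in $M$ over $M_0$. Let $\phi_0$ be the restriction of such an embedding to $F_0$. Each $V_{\phi_0(g)}$ has an $M$-point, so $\phi_0(t)$ satisfies $\Sigma$ for every order on $M$. Finally $F_0/M_0$ is regular, so $M_0^{alg}F_0=M_0^{alg}\otimes_{M_0}F_0$, and $G$ acts on the first factor only. Let $\phi$ be the restriction of $\mathrm{id}\otimes\phi_0$ to $F$.
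\end{proof}

\begin{rem}\label{free}
Let $A$ be closed and let $F\supseteq A$ be a small $G$-field. With the diagonal action, $N=\Frac(\Omega\otimes_AF)$ is a $G$-field. For $\ep\in X$ we have
\[N^\ep=\Frac(\Omega^\ep\otimes_{A^\ep}F^\ep),\]
because the right side is fixed by $\ep$ and generates $N$ together with $i$.

If $F$ is algebraically closed, then $F^\ep$ is real closed. Two real closed fields can be amalgamated independently over a common real closed subfield, so $N^\ep$ is formally real. Lemma \ref{embed}, with $\Sigma=\emptyset$, then gives a $G$-embedding of $F$ into $\Omega$ over $A$. Applying it to the compositum of $F$ with a closed field $D\supseteq A$, we can make the image independent from $D$ over $A$.
\end{rem}

\begin{prop}\label{homog}
Let $A$ and $B$ be closed.
\begin{enumerate}
\item Let $\theta$ be a continuous automorphism of $G$. Let $\phi:A\to B$ be an isomorphism such that $\phi(i)=i$ and $\phi(\sigma x)=\theta(\sigma)\phi(x)$ for all $\sigma\in G$ and $x\in A$. Then $\phi$ extends to an automorphism of $\Mt$ inducing $\theta$. In particular, every $G$-embedding $A\to\Omega$ which fixes $i$ extends to an element of $\Gamma$.
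\item If $D\subseteq\Omega$ is small, there is $\gamma\in\Gamma_A$ such that $\gamma B$ is independent from $D$ over $A$.
\item If $\gamma\in\Gamma$ fixes a set $c\subseteq M$ pointwise, then it fixes $\Q(c)^{alg}$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A'\supseteq A$ be closed, and let $G$ act on $A'$ by $\sigma*x=\theta^{-1}(\sigma)x$. Then $\phi^{-1}$ makes $A'$ an algebraically closed $G$-field extending $B$. By Remark \ref{free} it has a $G$-embedding into $\Omega$ over $B$. This embedding extends $\phi$ to $A'$, satisfies the same identity as $\phi$, and has closed image. The same argument applies to $\phi^{-1}$ and $\theta^{-1}$. A back-and-forth of length $\kappa$ gives an automorphism $\gamma$ of $\Omega$ extending $\phi$, with $\gamma\sigma\gamma^{-1}=\theta(\sigma)$ for all $\sigma$. It preserves $M=\Omega^G$.

(2) Apply Remark \ref{free} to $F=(AB)^{alg}$, and then use (1).

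(3) Take $\ep\in X$. Since $\gamma$ preserves the order on $\Omega^\ep$, it fixes the real closure of $\Q(c)$ in $\Omega^\ep$ pointwise. It also fixes $i$.
\end{proof}

\begin{defn}
A closed field $A$ \emph{supports} $e\in\Mt^{eq}$ if $\Gamma_A$ fixes $e$.
\end{defn}

\begin{lem}\label{support}
\begin{enumerate}
\item Let $c\subseteq M$ be small and $e\in\Mt^{eq}$. Then $\Q(c)^{alg}$ supports $e$ if and only if $e\in\dcl(c\cup S)$.
\item Every subset of a finite product of sorts of $S$ which is definable with parameters in $\Mt$ is definable with parameters in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For $B$ closed, let $S_B\subseteq S$ be the union of the groups $\Gal(L/M)$ with $L\subseteq MB$. It is small. A continuous automorphism $\theta$ of $G$ fixes $S_B$ pointwise if and only if $\theta(\sigma)|_B=\sigma|_B$ for all $\sigma\in G$.

(1) One direction is clear. Suppose that $A=\Q(c)^{alg}$ supports $e$, and take a closed $B\supseteq A$ with $e\in\dcl(B)$. Let $\gamma\in\Aut(\Mt)$ fix $c\cup S_B$ pointwise. Then $\gamma^{-1}\sigma\gamma$ and $\sigma$ agree on $B$ for all $\sigma$, so $\gamma|_B$ is a $G$-embedding. By Proposition \ref{homog}(1) and (3), it extends to some $\gamma'\in\Gamma_A$. Thus $\gamma e=\gamma'e=e$, which shows that $e\in\dcl(c\cup S_B)$.

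(2) Let $Y$ be such a set, definable over a closed field $B$. Let $s$ and $s'$ have the same type over $S_B$ in the structure $S$. As $S$ is saturated, some continuous automorphism $\theta$ of $G$ fixes $S_B$ pointwise and sends $s$ to $s'$. By Proposition \ref{homog}(1), the identity of $B$ extends to an automorphism of $\Mt$ inducing $\theta$. Hence $s\in Y$ if and only if $s'\in Y$. By compactness, $Y$ is definable in $S$ over $S_B$.
\end{proof}

\subsection{Definable subsets of the line}

\begin{para}\textbf{Notation:}
Let $C$ be closed, let $Z\subseteq C$ be $G$-stable, and let $x\in M\setminus C$. We denote by $C_Z(x)$ the largest algebraic extension of $C(x)$ in $\Omega$ which is unramified above every point of $C\setminus Z$. Ramification at infinity is allowed. This field is $G$-stable. If $Z$ contains a closed field $E$, then $C_Z(x)$ contains $E(x)^{alg}$, because a cover of the line defined over $E$ has its finite branch points in $E$.
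\end{para}

\begin{lem}\label{control}
Let $Y\subseteq M$ be definable in $\Mt$ over a closed field $C$. There is a finite $G$-stable set $Z\subseteq C$ such that, for every $x\in M\setminus C$ and every $G$-embedding $\phi:C_Z(x)\to\Omega$ over $C$, we have $x\in Y$ if and only if $\phi(x)\in Y$.
\end{lem}

\begin{proof}
Let $T$ be an indeterminate, and let $(w_j)_{j\in J}$ enumerate $C(T)^{alg}$, with $w_0=T$. Let $\xi_j$ and $\xi'_j$ be variables of $\Mt$ whose sort is the degree of $w_j$ over $(C\cap M)(T)$. Let $\Delta(\xi,\xi')$ be the partial type over $C$ which says:
\begin{enumerate}
\item[(a)] $w_j\mapsto\xi_j$ and $w_j\mapsto\xi'_j$ are $C$-embeddings of $C(T)^{alg}$;
\item[(b)] for all $j,k\in J$ and all $\sigma\in G$, we have $\sigma\xi_j=\xi_k\Leftrightarrow\sigma\xi'_j=\xi'_k$.
\end{enumerate}
For fixed $j$ and $k$, condition (b) is first order, since it can be tested in a Galois extension of $M$ of bounded degree.

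If $\Delta(\xi,\xi')$ holds, then $\xi_j\mapsto\xi'_j$ is a $G$-isomorphism over $C$ between closed fields. It extends to an element of $\Gamma_C$, so $\xi_0\in Y\Leftrightarrow\xi'_0\in Y$. By compactness this equivalence follows from a finite part $\Delta_0$ of $\Delta$, which involves a finite set $J_0\ni0$ of indices. Let $Z$ be a finite $G$-stable subset of $C$ containing the finite branch points of $C(w_j:j\in J_0)$ over $C(T)$.

Given $x$ and $\phi$, take a $C$-isomorphism $\iota:C(T)^{alg}\to C(x)^{alg}$ with $\iota(T)=x$. For $j\in J_0$ we have $\iota(w_j)\in C_Z(x)$. Since $\phi(x)\in M$, the elements $\xi_j=\iota(w_j)$ and $\xi'_j=\phi(\iota(w_j))$ lie in the right sorts, and they satisfy $\Delta_0$.
\end{proof}

\begin{lem}\label{move}
Let $C$ be closed, $Z\subseteq C$ a $G$-stable set, $x\in M\setminus C$, and $\Sigma(u)$ a small set of order formulas over $M$. Suppose that for each $\ep\in X$ there are a real closed field $R\supseteq\Omega^\ep$ and $\tau\in R\setminus\Omega^\ep$ such that $R\models\Sigma(\tau)$ and no element of $Z\cap\Omega^\ep$ lies between $x$ and $\tau$. Then there is a $G$-embedding $\phi:C_Z(x)\to\Omega$ over $C$ such that $\Omega^\ep\models\Sigma(\phi(x))$ for all $\ep\in X$.
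\end{lem}

\begin{proof}
Put $F=C_Z(x)$, $N=\Frac(\Omega\otimes_CF)$ and $t=1\otimes x$. We check the hypothesis of Lemma \ref{embed}. Fix $\ep$, with $R$ and $\tau$ as above.

Let $L\subseteq F^\ep$ be a finite extension of $C^\ep(x)$. Let $Q(x)$ be the matrix of the trace form in a basis of the integral closure of $C^\ep[x]$ in $L$. Its entries lie in $C^\ep[x]$. The zeros of $\det Q$ are the finite branch points of $L(i)$ over $C(x)$, so they lie in $Z$. Thus $\det Q$ has no zero on the closed interval of $R$ with endpoints $x$ and $\tau$, and $Q(x)$ and $Q(\tau)$ have the same signature.

By Fact \ref{hermite}, for $u\in R\setminus C^\ep$ the signature of $Q(u)$ counts the $C^\ep$-embeddings $L\to R$ which send $x$ to $u$. For $u=x$ there is one, the inclusion. So there is one for $u=\tau$.

As $L$ varies, these finite non-empty sets of embeddings form an inverse system. We obtain a $C^\ep$-embedding $F^\ep\to R$ sending $x$ to $\tau$, and hence a homomorphism $\Omega^\ep\otimes_{C^\ep}F^\ep\to R$. Its source is a domain algebraic over $\Omega^\ep[t]$, and $\tau$ is transcendental over $\Omega^\ep$. So it is injective, and it extends to $N^\ep$.
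\end{proof}

\section{Elimination of imaginaries in $PRC$ fields}\label{EI}

\begin{para}\label{setting}\textbf{Setting:}
In Lemma \ref{local} and Proposition \ref{constant}, $E$ is closed, $a\in M\setminus E$, and $P=\Gamma_Ea$ is the orbit of $a$. We are given a function $f$ with values in $\Mt^{eq}$, definable over $E\cup S$ and defined at $a$. Thus $f$ is defined on $P$ and commutes with $\Gamma_E$. We assume that
\[\text{there is }b\in P\setminus E(a)^{alg}\text{ with }f(b)=f(a).\]
\end{para}

\begin{lem}\label{local}
Let $x,x'\in P$. If $x'-x$ is infinitesimal over $E^\ep(x)$ in $\Omega^\ep$ for every $\ep\in X$, then $f(x)=f(x')$.
\end{lem}

\begin{proof}
Applying an element of $\Gamma_E$, we may assume that $x=a$. Write $a'=x'$, and assume that $a'\neq a$. Since $X\neq\emptyset$, the element $a'$ is transcendental over $E(a)$. Choose $\gamma\in\Gamma_E$ with $\gamma a=a'$.

Let $t$ be transcendental over $\Omega$. Inside $\Omega(t)^{alg}$ put
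\[A=E(a)^{alg},\qquad A'=E(a')^{alg},\qquad B=E(t)^{alg},\]
\[W=(AA')^{alg},\qquad D_1=(AB)^{alg},\qquad D_2=(A'B)^{alg},\qquad N=\Omega D_1D_2.\]

\begin{claim1}
Let $j_0,j_1,j_2$ be embeddings of $\Omega,D_1,D_2$ into a field. Suppose that $j_0=j_1$ on $A$, that $j_0=j_2$ on $A'$, that $j_1=j_2$ on $B$, and that $j_1(t)$ is transcendental over $j_0(\Omega)$. Then they have a unique common extension to $N$.
\end{claim1}

\begin{proof}
We first recall why $D_2\cap WD_1=A'B$ (see \cite[Lemma 2.5]{Cha02}). Write an element $u$ of the left side as a quotient of sums of products $vw$, with $v\in W$ and $w\in D_1$. Each $v$ is a root of a non-zero polynomial over $E[a,a']$, and each $w$ is a root of one over $E[a,t]$. The existence of such an expression for $u$, with the leading coefficients and the denominator non-zero, is a statement about $a$ in the theory of algebraically closed fields, with parameters in $D_2$. As $a\notin D_2$, it also holds of some element of $E$. The new $v$ and $w$ lie in $A'$ and $B$ respectively, so $u\in A'B$.

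Now $W$ and $D_1$ are linearly disjoint over $A$, and so $j_0|_W$ and $j_1$ give a homomorphism on $W\otimes_AD_1$. This ring is a domain algebraic over $W[t]$, on which the homomorphism is injective. So we get an embedding of $WD_1$. It agrees with $j_2$ on $A'B$. The extension $D_2/A'B$ is Galois, so $D_2$ is linearly disjoint from $WD_1$ over $A'B$, and we get an embedding of $WD_1D_2$. Finally $\Omega$ is linearly disjoint from $W(t)^{alg}$ over $W$, and the first argument extends the embedding to $N$.
\end{proof}

Let $D=E(a,b)^{alg}$. Choose an isomorphism $h_1:D\to D_1$ over $A$ with $h_1(b)=t$. Choose an isomorphism $h_2:D\to D_2$ which agrees with $\gamma$ on $A$ and with $h_1$ on $E(b)^{alg}$. This is possible since $A$ and $E(b)^{alg}$ are linearly disjoint over $E$, as are $A'$ and $B$. For $\sigma\in G$, Claim 1 applies to $\sigma$, $h_1\sigma h_1^{-1}$ and $h_2\sigma h_2^{-1}$. This makes $N$ a $G$-field extending $\Omega$, in which $t$ is fixed and $h_1,h_2$ are $G$-embeddings.

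\begin{claim2}
For each $\ep\in X$, the field $N^\ep$ embeds over $\Omega^\ep$ into a real closed field.
\end{claim2}

\begin{proof}
Let $p(u,v)$ be the type of $(a,b)$ over $E^\ep$ in the real closed field $\Omega^\ep$, and let $\chi\in p$. As $a$ and $b$ are independent over $E$, the point $(a,b)$ is interior to the set defined by $\chi$. Since $A^\ep\preceq\Omega^\ep$, there are $d,r\in A^\ep$, with $r>0$, such that $\chi$ holds on $(a-r,a+r)\times(d-r,d+r)$. We have $|a'-a|<r$, so $\chi(a,v)\wedge\chi(a',v)$ has infinitely many solutions. By compactness there are a real closed field $R\supseteq\Omega^\ep$ and $\tau\in R\setminus\Omega^\ep$ such that both $(a,\tau)$ and $(a',\tau)$ realize $p$.

We get $E^\ep$-embeddings $k_1,k_2:D^\ep\to R$ which send $(a,b)$ to $(a,\tau)$ and to $(a',\tau)$ respectively. Extend them to embeddings $D\to R(i)$ fixing $i$. An embedding of a real closure into $R$ is determined by its restriction to the base field. Therefore $k_1$ is the identity on $A$, $k_2=\gamma$ on $A$, and $k_1=k_2$ on $E(b)^{alg}$.

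By Claim 1, the inclusion $\Omega\subseteq R(i)$ and the maps $k_1h_1^{-1}$ and $k_2h_2^{-1}$ extend to an embedding $N\to R(i)$. It carries $\ep$ to the conjugation of $R(i)$ over $R$, because it does so on $\Omega$, $D_1$ and $D_2$. So it sends $N^\ep$ into $R$.
\end{proof}

By Lemma \ref{embed} there is a $G$-embedding $\phi:WD_1D_2\to\Omega$ over $W$. Put $b'=\phi(t)$. The maps $\phi h_1$ and $\phi h_2$ extend to elements of $\Gamma_E$, which send $(a,b)$ to $(a,b')$ and to $(a',b')$. Since $f(a)=f(b)$, we get $f(a)=f(b')=f(a')$.
\end{proof}

\begin{prop}\label{constant}
The function $f$ is constant on $P$.
\end{prop}

\begin{proof}
Let $Y=\{x\in M: f(x)=f(a)\}$ and let $y\in P$. We must show that $y\in Y$. Choose a closed field $C\supseteq E(y)$ over which $Y$ is definable. Let $Z\subseteq C$ be the finite set given by Lemma \ref{control}, enlarged so that $y\in Z$.

By Proposition \ref{homog}(2), some conjugate of $b$ under $\Gamma_{E(a)^{alg}}$ lies outside $C$. So $(P\cap Y)\setminus C$ is not empty. For $x$ in this set and $\ep\in X$, let $n_\ep(x)$ be the number of points of $Z\cap\Omega^\ep$ strictly between $x$ and $y$. Choose $x$ such that $n=\max_\ep n_\ep(x)$ is minimal.

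Let $I_\ep$ be the closed interval of $\Omega^\ep$ with endpoints $x$ and $y$. These two elements are $\Gamma_E$-conjugate and lie outside $E$, so $I_\ep\cap E=\emptyset$. Let $c_\ep$ be the point of $Z\cap I_\ep$ nearest to $x$. Since $Z$ is the zero set of a polynomial over $M$, a single order formula over $M$ defines $c_\ep$ in $\Omega^\ep$ for all $\ep$.

Put $D=C(x)^{alg}$. There are thus small sets $\Sigma^-(u)$ and $\Sigma^+(u)$ of order formulas over $M$, not depending on $\ep$, with the following meaning in any real closed extension of $\Omega^\ep$. Both say that
\[0<|u-c_\ep|<|d|\quad\text{for all }d\in(D\cap M)^\times.\]
In addition, $\Sigma^-$ says that $u$ is on the same side of $c_\ep$ as $x$, and $\Sigma^+$ says that it is on the other side. For each $\ep$, let $\tau^-$ and $\tau^+$ be realizations of $\Sigma^-$ and $\Sigma^+$ whose distance to $c_\ep$ is infinitesimal over $\Omega^\ep$.

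No element of $(Z\cup E)\cap\Omega^\ep$ lies between $x$ and $\tau^-$. By Lemma \ref{move} there is a $G$-embedding $\phi$ of $C_{Z\cup E}(x)$ into $\Omega$ over $C$ such that $x'=\phi(x)$ satisfies $\Sigma^-$ in every $\Omega^\ep$. The domain of $\phi$ contains $C_Z(x)$, so $x'\in Y$. It also contains $E(x)^{alg}$, so $x'\in P$ by Proposition \ref{homog}(1).

Suppose that $n>0$. No element of $E^\ep$ lies between $x$ and $\tau^+$. Lemma \ref{move}, with $E$ in place of both $C$ and $Z$, gives $x''\in P$ which satisfies $\Sigma^+$ in every $\Omega^\ep$. In particular $x''\notin C$.

Fix $\ep$. Both $x'-c_\ep$ and $x''-x'$ are infinitesimal over $D^\ep$. Let $q$ be a non-zero rational function over $E^\ep$. As $c_\ep$ is transcendental over $E$, the function $q$ is continuous and non-zero at $c_\ep\in D^\ep$. Hence
\[|q(x')|>|q(c_\ep)|/2>|x''-x'|.\]
So $x''-x'$ is infinitesimal over $E^\ep(x')$ for every $\ep$, and Lemma \ref{local} gives $x''\in Y$. If $c_\ep\neq y$ then $n_\ep(x'')=n_\ep(x)-1$, and if $c_\ep=y$ then $n_\ep(x'')=0$. This contradicts the minimality of $n$.

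Therefore $n=0$, and $c_\ep=y$ for every $\ep$. Then $x'-y$ is infinitesimal over $E^\ep(y)$ for every $\ep$, and Lemma \ref{local} gives $f(y)=f(x')=f(a)$.
\end{proof}

\begin{prop}\label{inter}
Let $A$ and $B$ be closed fields of finite transcendence degree which support $e\in\Mt^{eq}$. Then $E=A\cap B$ supports $e$.
\end{prop}

\begin{proof}
We first find a support which is independent from $A$ over $E$. This step adapts the proof of \cite[Proposition 3.1]{Hru}. The group $H$ generated by $\Gamma_A$ and $\Gamma_B$ fixes $e$, so $hA$ supports $e$ for all $h\in H$. Choose $h\in H$ and $D\in\{A,B\}$ with $m=\trdeg(hA/D)$ maximal, and write $\{A,B\}=\{D,D'\}$. By Proposition \ref{homog}(2) we may multiply $h$ on the left by an element of $\Gamma_D$, so that $A'=hA$ is independent from $AB$ over $D$. Then
\[m=\trdeg(A'/AB)\leq\trdeg(A'/D')\leq m.\]
So $A'$ is independent from $AB$ both over $A$ and over $B$. The locus over $(AB)^{alg}$ of a transcendence basis of $A'$ is then defined over $A$ and over $B$, hence over $E$. Thus $A'$ is independent from $A$ over $E$.

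Let $a_1,\dots,a_d\in M$ be a transcendence basis of $A$ over $E$, and put $E_j=E(a_1,\dots,a_j)^{alg}$. The field $E_d=A$ supports $e$. Suppose that $j\geq1$ and that $E_j$ supports $e$. By Lemma \ref{support}(1), we have $e=f(a_j)$ for a function $f$ definable over $E_{j-1}\cup S$.

The closed field $B'=(E_{j-1}A')^{alg}$ supports $e$ and does not contain $a_j$. By Proposition \ref{homog}(2) there is $\gamma\in\Gamma_{B'}$ such that $b=\gamma a_j\notin E_j$. We have $f(b)=\gamma e=e$, so we are in the setting of \ref{setting} over $E_{j-1}$. By Proposition \ref{constant}, $f$ is constant on $\Gamma_{E_{j-1}}a_j$. This means that $E_{j-1}$ supports $e$. By descending induction, $E_0=E$ supports $e$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a formally real $PRC$ field. Every $e\in M^{eq}$ is interdefinable over $\emptyset$ with a pair $(c,\eta)$, where $c$ is a finite tuple from $M$ and $\eta$ is a Galois imaginary. Thus the theory of $K$, with no constants added, eliminates imaginaries in the field sort together with the Galois sorts.
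\end{thm}

\begin{proof}
The element $e$ has a support of finite transcendence degree. By Proposition \ref{inter} there is a least such support $E$. The group $\Aut(\Mt)$ normalizes $\Gamma$ and permutes the closed fields, so $\Aut(\Mt/e)$ stabilizes $E$. As $E$ is countable, saturation shows that each element of $E$ has finitely many conjugates over $e$.

Take a transcendence basis of $E$ contained in $M$. Let $c$ be the tuple of coefficients of the monic polynomial whose roots are the conjugates over $e$ of the members of this basis. Then $c$ is a tuple from $M$, $c\in\dcl(e)$, and $E=\Q(c)^{alg}$.

By Lemma \ref{support}(1) we have $e=g(c,s)$, where $g$ is a $\emptyset$-definable function and $s$ is a finite tuple from $S$. By Lemma \ref{support}(2), the non-empty set
\[Y=\{s': g(c,s')=e\}\]
is definable in $S$. Let $\eta\in S^{eq}$ be its canonical parameter. An automorphism which fixes $e$ fixes $c$, hence stabilizes $Y$. An automorphism which fixes $c$ and stabilizes $Y$ fixes $e$. So $e$ and $(c,\eta)$ are interdefinable. Finally $G^+$ fixes $e$, and therefore fixes $\eta$.
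\end{proof}

\begin{rem}
If $\Gamma$ fixes $e$, then $E=\Q^{alg}$, and $e$ is interdefinable with a Galois imaginary alone. An example is the class of an element $a$ in $M^\times/M^{\times n}$. Indeed, let $\alpha^n=a$ and $\gamma\in\Gamma$. Since $\gamma$ fixes the roots of unity, $\gamma(\alpha)/\alpha$ is fixed by $G$, and so $\gamma(a)/a\in M^{\times n}$.
\end{rem}

We can now say when the Galois sorts may be omitted. That boundedness is necessary also follows from the recent theorem that large rosy fields are bounded \cite{KMW}.

\begin{cor}\label{criterion}
Let $K$ be a formally real $PRC$ field and $k$ a relatively algebraically closed subfield of $K$. Let $\mathrm{res}:G(K)\to G(k)$ be the restriction map. The following are equivalent:
\begin{enumerate}
\item The theory of $K$, in the language of rings with constants for $k$, eliminates imaginaries.
\item Every Galois imaginary lies in $\dcl(k)$.
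\item $K$ is bounded, and every continuous automorphism $\theta$ of $G(K)$ with $\mathrm{res}\circ\theta=\mathrm{res}$ is conjugation by an element of $G(K(i))$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $E=k^{alg}$. By Theorem \ref{main}, (2) implies (1). Assume (1), and let $\eta$ be a Galois imaginary. It is interdefinable over $k$ with a tuple $c$ from $M$. The group $\Gamma_E$ fixes $\eta$, hence $c$. By Proposition \ref{homog}(2), $c$ lies in $E\cap M=k$. This gives (2).

If $K$ is unbounded, then $M$ has $\kappa$ Galois extensions of some fixed degree. The identity elements of their Galois groups are distinct Galois imaginaries, so (2) fails.

Suppose that $K$ is bounded. Then the sorts of $S$ are finite, and restriction identifies $G$ with $G(K)$. The map $G^+\to G(k(i))$ is onto, so $\Aut(\Mt/k)=G^+\cdot\Aut(\Mt/E)$. By Proposition \ref{homog}(1), the automorphisms of $G$ induced by $\Aut(\Mt/E)$ are exactly the $\theta$ with $\mathrm{res}\circ\theta=\mathrm{res}$. Thus (2) says that each such $\theta$ fixes every Galois imaginary.

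Conjugation by an element of $G^+$ certainly fixes them all. Conversely, suppose that $\theta$ does. For each finite Galois extension $L/M$, the $G^+$-orbit of an enumeration of $\Gal(L/M)$ is a Galois imaginary. So $\theta$ acts on $\Gal(L/M)$ as conjugation by some element of $G^+$. Since $G^+$ is compact, one element works for all $L$. Hence (2) and (3) are equivalent.
\end{proof}

If $K$ is bounded and $k\preceq K$, then $\mathrm{res}$ is an isomorphism and (3) holds trivially. This recovers the theorem of \cite{Mon} for formally real fields.

\section{The field of totally real numbers}\label{totreal}

In this section $K=\Qtr$, $\cG=G(K)$, and $\cX$ is the space of involutions of $\cG$. Homomorphisms of profinite groups are continuous.

\begin{fact}\label{FHV}
The field $\Qtr$ is $PRC$ \cite{Pop}. There is a subset $\cX_0\subseteq\cX$, homeomorphic to the Cantor set, such that every continuous map from $\cX_0$ to the elements of square $1$ in a finite group $H$ extends uniquely to a homomorphism $\cG\to H$ \cite{FHV}. Every element of $\cX$ is conjugate to an element of $\cX_0$ (this follows from the description of torsion in free profinite products \cite{HR}).
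\end{fact}

The first part of the next lemma is an embedding property of the kind used in \cite{FHV}, and the second is Iwasawa's back-and-forth argument.

\begin{lem}\label{EP}
Let $\pi:\cG\to H$ be an epimorphism onto a finite group.
\begin{enumerate}
\item Let $H'$ be a finite group generated by a conjugation-invariant set $I'$ of elements of square $1$. Let $\rho:H'\to H$ be a homomorphism with $\rho(I')=\pi(\cX)$. Then there is an epimorphism $\pi':\cG\to H'$ with $\rho\pi'=\pi$ and $\pi'(\cX)=I'$.
\item If $\pi':\cG\to H$ is a homomorphism with $\pi'(\cX)=\pi(\cX)$, then $\pi'=\pi u$ for some $u\in\Aut(\cG)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J'=I'\cap\rho^{-1}(\pi(\cX_0))$. The non-empty fibres of $\pi|_{\cX_0}$ are Cantor sets, so $\pi|_{\cX_0}$ lifts to a continuous surjection $\cX_0\to J'$. Extend it to $\pi':\cG\to H'$. Then $\rho\pi'=\pi$, and so $H'=\langle J'\rangle\ker\rho$. As $\ker\rho$ normalizes $J'$, the subgroup $\langle J'\rangle$ is normal. Every element of $I'$ is conjugate to an element of $J'$. Hence $\pi'$ is onto and $\pi'(\cX)=I'$.

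(2) Fix a countable basis of open normal subgroups of $\cG$. Refine $\pi$ and $\pi'$ alternately by the members of this basis, and each time use (1) to lift the other map with the same image of $\cX$. In the limit we obtain two isomorphisms from $\cG$ onto the same profinite group, lifting $\pi$ and $\pi'$.
\end{proof}

\begin{rem}\label{categ}
By Lemma \ref{EP}(2), $\Aut(\cG)$ has finitely many orbits on each finite product of sorts of the countable structure $S(\cG)$. So $S(\cG)$ is $\aleph_0$-categorical. It realizes every type of $S^{eq}$, its invariant sets are $\emptyset$-definable, and two of its imaginaries are interdefinable if they have the same stabilizer.

Let $L/M$ be finite Galois with $i\in L$. An element $\sigma\in\Gal(L/M)$ is the restriction of an involution if and only if $\sigma^2=1$ and $L^\sigma$ is formally real. By Fact \ref{prestel}, $L^\sigma$ is formally real if and only if $-1$ is not a sum of two squares in it. So the restrictions of involutions are defined by the same formulas in $\widetilde K$ and in $\Mt$. They form an invariant subset of $S(\cG)$, and hence a $\emptyset$-definable subset of $S$. It follows that the clopen subsets of $X$, which are all given by conditions on some $\ep|_L$, are elements of $S^{eq}$. The same holds for $\cX$ and $S(\cG)$, by the same formulas.
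\end{rem}

We identify $X$ with the space of real closures of $M$ in $\Omega$. A \emph{clopen partition} is a finite tuple of clopen sets which partition the space.

\begin{thm}\label{Qtr}
In the theory of $\Qtr$, every imaginary is interdefinable with a pair $(c,\mathcal V)$, where $c$ is a finite tuple from the field and $\mathcal V$ is a finite $G^+$-invariant set of clopen partitions of the space of real closures.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Remark \ref{categ}, it is enough to show that the stabilizer $U\leq\Aut(\cG)$ of an imaginary of $S(\cG)$ is the stabilizer of a finite set of clopen partitions of $\cX$. The $G^+$-invariance is then automatic.

Choose an epimorphism $\pi:\cG\to H$ onto a finite group such that $\pi u=\pi$ implies $u\in U$. Put $I=\pi(\cX)$. For $u\in\Aut(\cG)$ let
\[R(u)=\{(\pi x,\pi ux):x\in\cX\}\subseteq I\times I.\]
Both projections of $R(u)$ are equal to $I$, and $R(u^{-1})$ is the converse of $R(u)$. We compose relations from left to right.

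\begin{claim1}
If $R(u)=R(v)$ and $u\in U$, then $v\in U$.
\end{claim1}

\begin{proof}
Apply Lemma \ref{EP}(2) to $(\pi,\pi u)$ and $(\pi,\pi v)$, which map $\cG$ onto $\langle R(u)\rangle$. We get $w$ with $\pi w=\pi$ and $\pi uw=\pi v$. Then $w$ and $uwv^{-1}$ lie in $U$.
\end{proof}

\begin{claim2}
For all $u,v$ there is $v'$ with $R(v')=R(v)$ and $R(v'u)=R(u)\circ R(v)$.
\end{claim2}

\begin{proof}
Let $I'=\{(h_1,h_2,h_3):(h_1,h_2)\in R(u),\ (h_2,h_3)\in R(v)\}$. This set is invariant under conjugation in the subgroup of $H^3$ that it generates, and it projects onto $R(u)$. By Lemma \ref{EP}(1) there is $\pi'':\cG\to H$ with $(\pi,\pi u,\pi'')(\cX)=I'$. By Lemma \ref{EP}(2) we have $\pi''=\pi w$ for some $w\in\Aut(\cG)$. Take $v'=wu^{-1}$.
\end{proof}

By the two claims, the finite set $\mathcal R=\{R(u):u\in U\}$ is closed under composition and converse. It contains the diagonal. The composite of all its reflexive members is its largest reflexive member, and is therefore an equivalence relation $\sim$ on $I$. Let $V=(V_1,\dots,V_l)$ be the clopen partition of $\cX$ into the preimages of the classes of $\sim$.

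If $u\in U$, then $R(u)\circ{\sim}\circ R(u^{-1})$ is a reflexive member of $\mathcal R$, so it is contained in $\sim$. Thus $\pi ux\sim\pi ux'$ implies $\pi x\sim\pi x'$. The same holds for $u^{-1}$, so $u$ permutes the $V_j$.

Conversely, let $u\in\Aut(\cG)$ stabilize each $V_j$. Then $R(u)\subseteq{\sim}$, and so $R(u)\circ{\sim}={\sim}$. By Claim 2 there is $v'$ with $R(v')=R(v'u)={\sim}$. By Claim 1 both $v'$ and $v'u$ lie in $U$, and hence $u\in U$.

Therefore the orbit $\mathcal V=UV$ is finite, and $U$ is its stabilizer.
\end{proof}

\end{document}
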